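\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,eucal}
\usepackage[margin=2.6cm]{geometry}

\title{Weak conjugates and unbounded representatives\\ of the Cuntz-Pimsner extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
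\newcommand{\Fock}{\mathcal{F}_E}
\newcommand{\ox}{\otimes}
\newcommand{\omax}{\otimes_{\max}}
\newcommand{\omin}{\otimes_{\min}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\hh}{\mathsf{h}}

\begin{document}
\maketitle

\begin{abstract}
Goffeng, Mesland and Rennie represented the Cuntz-Pimsner extension of a finitely generated projective bi-Hilbertian bimodule by an unbounded operator, under two assumptions on its Jones-Watatani indices. We show that both assumptions can fail and that neither is needed, and we characterise the correspondences for which such an operator can be chosen to commute with the coefficient algebra. Over a nuclear algebra we obtain an operator of the same form for every finitely generated projective correspondence with injective left action. Nuclearity cannot be weakened to exactness: we construct an endomorphism of an exact $C^*$-algebra whose Cuntz-Pimsner extension is not semisplit, and for which the Pimsner sequence in $KK$-theory is not exact.
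\end{abstract}

\parskip=5pt
\parindent=0pt

\section*{Introduction}

This paper concerns the question of which Cuntz-Pimsner extensions are represented by a Dirac-type operator extending the number operator on the Fock module. We give two constructions of such operators, and an example in which there is no representative of any kind.

Let $A$ be a unital separable $C^*$-algebra and $E$ a finitely generated projective Hilbert $A$-module with an injective unital left action of $A$. The Cuntz-Pimsner algebra $\O_E$ of \cite{Pim} comes with a \emph{defining extension}
\begin{equation}
\label{ext}
0\to \K_A(\Fock)\to \T_E\xrightarrow{\ \varpi\ } \O_E\to 0,
\end{equation}
where $\Fock$ is the Fock module. If \eqref{ext} is semisplit, as it is for nuclear $A$, its class in $KK^1(\O_E,A)$ gives the boundary maps of the Pimsner sequences. An unbounded representative of this class is the input needed to transport spectral triples from $A$ to $\O_E$.

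Rennie, Robertson and Sims \cite{RRS} found a bounded representative when $E$ is bi-Hilbertian and the Jones-Watatani indices of its tensor powers satisfy a convergence condition. Goffeng, Mesland and Rennie \cite[Theorem 1]{GMR} added a condition on the form of the limit, and split the module of \cite{RRS} into finitely generated projective summands $\Xi^{n,k}$, where $n\in\Z$, $k\geq\max\{0,-n\}$ and $\Xi^{n,0}=E^{\ox n}$. The number operator $c$ and the depth-kore operator $\kappa$ act on $\Xi^{n,k}$ by $n$ and $k$, and the extension is represented by
\begin{equation}
\label{psi}
\D=\psi(c,\kappa),\qquad
\psi(n,k)=\begin{cases} n, & k=0,\\ -(k+|n|), & k>0.\end{cases}
\end{equation}
We call a cycle of this form a \emph{depth-kore cycle}. It is \emph{bilinear} if, as in \cite{GMR}, the decomposition is one of $A$-bimodules; see Definition \ref{def:cycle}.

We refer to the two conditions as Assumptions 1 and 2, and recall them in Subsection \ref{sub:compare}. They are retained in the non-unital version of the theorem due to Arici and Rennie \cite{AR}, and the work \cite{GRU} on KMS states uses the same framework. Both are real restrictions. Example \ref{ex:one} is a graph with three vertices violating Assumption 1, which answers a question in \cite[Section 1.2]{GMR}, and Assumption 2 fails for the Fibonacci graph.

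Our first construction involves no limits. Its input is a \emph{weak conjugate} of $E$, by which we mean a finitely generated projective correspondence $H$ and a vector $v\in E\ox_AH$ with $(v|v)_A=1$ and $av=va$ for all $a\in A$. This is a part of the data of a conjugate in the sense of \cite{KPW2}. The following result combines Proposition \ref{prop:bihilb} and Theorems \ref{thm:bilinear} and \ref{thm:converse} below.

\begin{mainthm}
\label{main1}
The extension \eqref{ext} is represented by a bilinear depth-kore cycle if and only if $E$ has a weak conjugate. Every finitely generated projective bi-Hilbertian bimodule has one. Given a weak conjugate $(H,v)$, and with $L=v^\perp\subseteq E\ox_AH$, one can take
\[
\Xi^{n,0}=E^{\ox n},\qquad \Xi^{-k,k}=H^{\ox k},\qquad
\Xi^{n,k}=E^{\ox (n+k-1)}\ox L\ox H^{\ox (k-1)}\quad (k,\,n+k\geq 1),
\]
and then $\|[\D,S_\xi]\|\leq 2\|\xi\|$ for the generators $S_\xi$, $\xi\in E$, of $\O_E$.
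\end{mainthm}

Under Assumptions 1 and 2, a suitable weak conjugate gives back the cycle of \cite{GMR} (Proposition \ref{prop:recover}). Weak conjugates also exist for many correspondences of infinite index, but they can fail to exist already over $C[0,1]$. Our second construction gives up bilinearity and places no further condition on $E$. It appears as Theorems \ref{thm:nuclear} and \ref{thm:semisplit}.

\begin{mainthm}
\label{main2}
If $A$ is nuclear, then \eqref{ext} is represented by a depth-kore cycle. The operator $\D$ can be chosen to have bounded commutators with any given countable subset of $A\cup\{S_\xi:\xi\in E\}$. For general $A$, the extension is semisplit if and only if it is represented by a damped depth-kore cycle, in which $n$ and $|n|$ in \eqref{psi} are replaced by $f(n)$ and $f(|n|)$ for a slowly increasing unbounded function $f$.
\end{mainthm}

Finite generation of $E$ is forced by the conclusion, since $\Xi^{1,0}=E$. The damped statement is a graded form of the lifting theorem of Baaj and Julg \cite{BJ}. The main point of Theorem \ref{main2} is that for nuclear $A$ no damping is needed. This requires the commutators with the Fock projection to be $O(1/n)$ on the $n$-th level, which we obtain by patching approximate liftings as in \cite{Arv}, but on a logarithmic scale. We do not know whether the damping can be removed for every semisplit extension.

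There remains the question whether \eqref{ext} is always semisplit. It was raised by Skalski and Zacharias \cite[Section 2]{SZ}, who proved semisplitness when the core of $\O_E$ admits a conditional expectation onto $A$. The answer is negative, as we show in Theorem \ref{thm:counter}. Here ${}_\alpha A$ denotes the module $A$ with left action through $\alpha$.

\begin{mainthm}
\label{main3}
There is an injective unital endomorphism $\alpha$ of a separable exact $C^*$-algebra $A$ such that, for $E={}_\alpha A$, the extension \eqref{ext} is not semisplit. Moreover, no class in $KK^1(\O_E,A)$, used as boundary map, makes the Pimsner sequence for $KK(M,\cdot)$ exact for all separable $M$.
\end{mainthm}

The example builds on Skandalis' use of Kazhdan projections to distinguish maximal from minimal tensor products in $K$-theory \cite{Ska}, and on the obstruction to liftings from property (T) and second cohomology found by Ioana, Spaas and Wiersma \cite{ISW}.

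The paper is arranged as follows. Section \ref{sec:setup} introduces depth-kore cycles and weak conjugates. In Section \ref{sec:bilinear} we prove Theorem \ref{main1} and compare it with \cite{GMR}. Theorem \ref{main2} is proved in Section \ref{sec:nuclear} and Theorem \ref{main3} in Section \ref{sec:counter}.

\section{Cycles representing the extension class}
\label{sec:setup}

Throughout, $A$ is a unital separable $C^*$-algebra. A \emph{correspondence} is a right Hilbert $A$-module with a unital left action of $A$ by adjointable operators. We call it \emph{finite} if it is finitely generated and projective as a right module. Tensor products of correspondences are taken over $A$. We use \cite{Lan} for Hilbert modules, \cite{Bla} for $KK$-theory and \cite{BO} for nuclearity and tensor products.

{\bf From now on $E$ is a finite correspondence with injective left action.}

\subsection{Cuntz-Pimsner algebras and depth-kore cycles}

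Fix a finite frame $(e_i)$ for $E$, so that $\xi=\sum_ie_i(e_i|\xi)_A$ for all $\xi\in E$. The tensors $e_\rho=e_{\rho_1}\ox\cdots\ox e_{\rho_n}$ form a frame for $E^{\ox n}$. For $\nu\in E^{\ox n}$, $n\geq0$, put $|\nu|=n$ and let $T_\nu$ be the operator $\mu\mapsto\nu\ox\mu$ on $\Fock=\bigoplus_{n\geq0}E^{\ox n}$. These operators generate $\T_E$, and we write $S_\nu=\varpi(T_\nu)$. The algebra $\O_E$ is universal for a unital representation of $A$ together with a bimodule map $\xi\mapsto S_\xi$ on $E$ such that
\begin{equation}
\label{relations}
S_\xi^*S_\eta=(\xi|\eta)_A,\qquad \sum_iS_{e_i}S_{e_i}^*=1,
\end{equation}
see \cite{Pim,Kat}. The gauge actions of the circle give $T_\nu$ and $S_\nu$ degree $|\nu|$.

A \emph{graded $\O_E$-module} is a countably generated Hilbert $A$-module $\Xi=\bigoplus_{n\in\Z}\Xi^n$ with a unital representation of $\O_E$ such that $S_\nu\Xi^n\subseteq\Xi^{n+|\nu|}$. We write $\Psi_n$ for the projection onto $\Xi^n$. A \emph{dilation} is a graded $\O_E$-module with a degree-preserving adjointable isometry $V:\Fock\to\Xi$ such that $\varpi(T)V-VT$ is compact for all $T\in\T_E$. It suffices to check this on a self-adjoint generating set. We identify $\Fock$ with the range of $Q:=VV^*$. For $x=\varpi(T)$ we have
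\begin{equation}
\label{Qcomm}
[x,Q]=(xV-VT)V^*-V(x^*V-VT^*)^*,
\end{equation}
so $Q$ commutes with $\O_E$ modulo compact operators.

We say that $x$ has \emph{bounded commutator} with a self-adjoint regular operator $\D$ if $x$ preserves $\Dom(\D)$ and $[\D,x]$ extends to an adjointable operator. A \emph{damping function} is an unbounded function $f:\N\to[0,\infty)$ with $0\leq f(n+1)-f(n)\leq1$. We put $\psi_f(n,0)=f(n)$, and $\psi_f(n,k)=-(k+f(|n|))$ for $k>0$. The choice $f(n)=n$ gives $\psi$.

\begin{defn}
\label{def:cycle}
A \emph{depth-kore cycle} is a dilation $\Xi$ with orthogonal decompositions
\[
\Xi^n=\bigoplus_{k\geq\max\{0,-n\}}\Xi^{n,k},\qquad \Xi^{n,k}=P_{n,k}\Xi,
\]
into finitely generated projective modules, such that $\Xi^{n,0}=E^{\ox n}$ for $n\geq0$ and $\D=\sum_{n,k}\psi(n,k)P_{n,k}$ has bounded commutators with a dense $*$-subalgebra of $\O_E$. It is \emph{bilinear} if $V$ and all $P_{n,k}$ commute with the left action of $A$. If $\psi$ is replaced by $\psi_f$, we speak of an \emph{$f$-damped} depth-kore cycle.
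\end{defn}

Diagonal operators, such as $\D$, $c=\sum nP_{n,k}$ and $\kappa=\sum kP_{n,k}$, are always understood as the closures of their restrictions to the algebraic direct sum. They are self-adjoint and regular.

\begin{lemma}
\label{lem:represents}
If $E$ admits a possibly damped depth-kore cycle, then \eqref{ext} is semisplit and $(\O_E,\Xi,\D)$ is an odd unbounded Kasparov module representing its class in $KK^1(\O_E,A)$.
\end{lemma}

\begin{proof}
The $P_{n,k}$ are compact and $\psi_f$ is proper, so $\D$ has compact resolvent. Since $\psi_f(n,k)\geq0$ exactly when $k=0$, the operator $\D(1+\D^2)^{-1/2}$ is a compact perturbation of $2Q-1$. The associated extension has Busby invariant $x\mapsto V^*xV$ modulo $\K_A(\Fock)$. As $V^*\varpi(T)V-T$ is compact, this is the Busby invariant of \eqref{ext}, and $x\mapsto V^*xV$ is a unital completely positive section of $\varpi$.
\end{proof}

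\subsection{Weak conjugates}

\begin{defn}
A vector $v$ in a correspondence is \emph{central} if $av=va$ for all $a\in A$. A \emph{weak conjugate} of $E$ is a finite correspondence $H$ with a central vector $v\in E\ox H$ such that $(v|v)_A=1$.
\end{defn}

If $w\in E\ox H$ is central, then $(w|w)_A$ lies in the centre of $A$. If it is also invertible, then $v=w(w|w)_A^{-1/2}$ defines a weak conjugate. For $\xi\in E$ we write $t_\xi:H\to E\ox H$ for the map $h\mapsto\xi\ox h$, and $\xi^\flat:=t_\xi^*v\in H$.

As in \cite{GMR}, a finitely generated projective \emph{bi-Hilbertian} bimodule is a full finite correspondence $E$ which is also a full, finitely generated projective left Hilbert module for an inner product ${}_A(\cdot|\cdot)$, with the right action adjointable. Its Jones-Watatani indices are the elements $\ee^{\beta_n}=\sum_{|\rho|=n}{}_A(e_\rho|e_\rho)$. The conjugate space $\overline E$ is a finite correspondence, with $a\overline\xi b=\overline{b^*\xi a^*}$ and $(\overline\xi|\overline\eta)_A={}_A(\xi|\eta)$. The next computation is part of the conjugation theory of \cite{KPW2}.

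\begin{prop}
\label{prop:bihilb}
Let $E$ be a finitely generated projective bi-Hilbertian bimodule and $w=\sum_ie_i\ox\overline{e_i}$. Then $w$ is central and $(\overline E,w\ee^{-\beta_1/2})$ is a weak conjugate of $E$.
\end{prop}

\begin{proof}
The frame relation gives
\[
aw=\sum_{i,j}e_j\ox(e_j|ae_i)_A\overline{e_i}
=\sum_je_j\ox\overline{\textstyle\sum_ie_i(e_i|a^*e_j)_A}=\sum_je_j\ox\overline{a^*e_j}=wa,
\]
and likewise $t_\xi^*w=\overline\xi$. Hence $(w|w)_A=\sum_i(\overline{e_i}|t_{e_i}^*w)_A=\ee^{\beta_1}$ and ${}_A(\xi|\xi)\leq\|\xi\|^2\ee^{\beta_1}$. By fullness, $1$ is a finite sum of elements ${}_A(\xi|\xi)$, so $\ee^{\beta_1}$ is invertible.
\end{proof}

\begin{ex}[Infinite index]
If $\alpha$ and $\alpha'$ are unital endomorphisms with $\alpha'\alpha=\mathrm{id}$, then ${}_\alpha A\ox{}_{\alpha'}A\cong A$, so ${}_\alpha A$ has a weak conjugate. This applies to the shift on the Hilbert cube, for which ${}_\alpha A$ is not finitely generated as a left module. Also, $A\oplus E'$ has a weak conjugate for every finite correspondence $E'$, with $H=A$.
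\end{ex}

\begin{ex}[No weak conjugate]
\label{ex:noconj}
Let $g:[0,1]\to[0,1]$ be a continuous non-decreasing surjection which collapses $[1/3,2/3]$ to $1/2$ and is injective elsewhere. Let $A=C[0,1]$, $\alpha(a)=a\circ g$ and $E={}_\alpha A$. A weak conjugate would give a unital positive map $\varepsilon(T)=(v|(T\ox1)v)_A$ from $\End_A^*(E)=A$ to $A$ with $\varepsilon\alpha=\mathrm{id}$. The state $a\mapsto\varepsilon(a)(y)$ is then supported on $g^{-1}(y)$. So $\varepsilon$ sends the coordinate function to a continuous function equal to $g^{-1}$ away from $1/2$, and there is no such function.
\end{ex}

\section{An unbounded representative from a weak conjugate}
\label{sec:bilinear}

In \cite{GMR} the module is constructed first and then decomposed. In this section we write down the summands and then define the action of $\O_E$ on their direct sum.

\subsection{The module and its decomposition}

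Let $(H,v)$ be a weak conjugate. The map $a\mapsto va$ is an isometric bimodule map $A\to E\ox H$ with adjoint $(v|\cdot)_A$. Thus $L:=v^\perp$ is a finite correspondence and
\begin{equation}
\label{split}
E\ox H\cong A\oplus L.
\end{equation}
Define finite correspondences $\Xi^{n,k}$ by the formulae in Theorem \ref{main1}, and put $\Xi^n=\bigoplus_k\Xi^{n,k}$ and $\Xi=\bigoplus_n\Xi^n$. Let $V:\Fock\to\Xi$ be the inclusion of the summands with $k=0$.

\begin{prop}
\label{prop:module}
There is a unitary bimodule map $U:E\ox\Xi\to\Xi$ with
\begin{equation}
\label{U}
U(E\ox\Xi^{n,k})=
\begin{cases}
\Xi^{n+1,k-1}\oplus\Xi^{n+1,k}, & n=-k<0,\\
\Xi^{n+1,k}, & \mbox{otherwise}.
\end{cases}
\end{equation}
The formula $S_\xi\zeta=U(\xi\ox\zeta)$ makes $(\Xi,V)$ a dilation.
\end{prop}

\begin{proof}
In the second case of \eqref{U}, $E\ox\Xi^{n,k}=\Xi^{n+1,k}$ by definition. In the first case we use \eqref{split}:
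\[
E\ox H^{\ox k}\cong H^{\ox(k-1)}\oplus\big(L\ox H^{\ox(k-1)}\big)=\Xi^{-k+1,k-1}\oplus\Xi^{-k+1,k}.
\]
Every summand of $\Xi$ occurs exactly once on the right of \eqref{U}. Indeed, $\Xi^{m,l}$ with $m+l\geq1$ comes from $(n,k)=(m-1,l)$, and $\Xi^{-l,l}$ comes from $(n,k)=(-l-1,l+1)$. So these identifications assemble to a unitary bimodule map $U$.

The operators $S_\xi$ are adjointable, depend $A$-bilinearly on $\xi$, and satisfy $S_\xi^*S_\eta=(\xi|\eta)_A$ and $\sum_iS_{e_i}S_{e_i}^*=UU^*=1$. By \eqref{relations} and \eqref{U}, $\Xi$ is a graded $\O_E$-module. Finally, $V$ is a bimodule map, $S_\xi V=VT_\xi$, and $S_\xi^*V-VT_\xi^*$ vanishes on $E^{\ox n}$ for $n\geq1$, so it is compact.
\end{proof}

\subsection{The unbounded Kasparov module}

\begin{thm}
\label{thm:bilinear}
The module $\Xi$ is a bilinear depth-kore cycle, and $\|[\D,S_\xi]\|\leq2\|\xi\|$ for all $\xi\in E$. In particular \eqref{ext} is semisplit and $(\O_E,\Xi,\D)$ represents its class.
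\end{thm}

\begin{proof}
The operator $\D$ commutes with $A$. We have $\psi(n+1,k)-\psi(n,k)=\pm1$, and $\psi(-k,k)=-2k$ for all $k\geq0$. Let $G$ be the diagonal operator acting on $\Xi^{m,l}$ by $\psi(m,l)-\psi(m-1,l)$ if $m+l\geq1$, and by $2$ if $m+l=0$. Then $\|G\|\leq2$. By \eqref{U}, both $S_\xi$ and $S_\xi^*$ preserve the algebraic direct sum of the $\Xi^{n,k}$, and there
\[
[\D,S_\xi]=GS_\xi,\qquad [\D,S_\xi^*]=-S_\xi^*G.
\]
The algebraic direct sum is a core, so $\D$ has bounded commutators with the $*$-algebra generated by $A$ and the $S_\xi$. Now apply Lemma \ref{lem:represents}.
\end{proof}

\begin{thm}
\label{thm:converse}
If $E$ admits a bilinear depth-kore cycle, then $E$ has a weak conjugate.
\end{thm}

\begin{proof}
Let $\Xi$ be such a cycle. The vector $\Omega=V1$ is central, with $(\Omega|\Omega)_A=1$. By \eqref{relations}, $U(\xi\ox\zeta)=S_\xi\zeta$ defines a unitary bimodule map $E\ox\Xi\to\Xi$. So $u=U^*\Omega=\sum_ie_i\ox S_{e_i}^*\Omega$ is central and $(u|u)_A=1$. The projection $p_N=\sum_{|n|+k\leq N}P_{n,k}$ commutes with $A$. Hence $H_N=p_N\Xi$ is a finite correspondence and $u_N=(1\ox p_N)u\in E\ox H_N$ is central. Since $u_N\to u$, the element $(u_N|u_N)_A$ is invertible for large $N$, and we can normalise $u_N$.
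\end{proof}

\begin{rmk}
Theorem \ref{thm:bilinear} also holds for non-unital separable $A$. One takes $E$ and $H$ countably generated, with non-degenerate left actions by compact operators, and replaces $a\mapsto va$ by an adjointable isometric bimodule map $A\to E\ox H$. The representation is covariant because $U$ is a bimodule map. The proof is otherwise the same, except that only the $aP_{n,k}$, $a\in A$, are compact, so the resolvent is locally compact. By \cite{KPW2}, this applies with $H=\overline E$ to every countably generated bi-Hilbertian bimodule with finite left and right index and injective left action. For these bimodules an unbounded representative therefore exists without the two assumptions made in \cite{AR}.
\end{rmk}

\subsection{Comparison with the construction from the limit expectation}
\label{sub:compare}

Let $\Xi$ be the module built from $(H,v)$ and $\Omega=1\in\Xi^{0,0}$. Then $\Phi_v(x):=(\Omega|x\Omega)_A$ is a gauge invariant conditional expectation $\O_E\to A$. For $\zeta\in H^{\ox k}$ we have $U^*\zeta=v\ox\zeta$, so $S_\xi^*\zeta=\xi^\flat\ox\zeta$. Hence
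\begin{equation}
\label{flat}
S_\nu^*\Omega=\nu_k^\flat\ox\cdots\ox\nu_1^\flat,\qquad \nu=\nu_1\ox\cdots\ox\nu_k.
\end{equation}

\begin{lemma}
\label{lem:cyclic}
If $H=\{\xi^\flat:\xi\in E\}$, then
\[
\overline{\mathrm{span}}\{S_\mu S_\nu^*\Omega:\ |\mu|=n+k,\ |\nu|=k\}=\bigoplus_{\max\{0,-n\}\leq j\leq k}\Xi^{n,j}.
\]
In particular, $x\mapsto x\Omega$ identifies $\Xi$ with the Hilbert module completion of $\O_E$ for $\Phi_v$.
\end{lemma}

\begin{proof}
For $n=-k$ this is \eqref{flat}. The step from $n$ to $n+1$, with $k$ fixed, is \eqref{U}.
\end{proof}

Now let $E$ be bi-Hilbertian. The lemma applies to the weak conjugate of Proposition \ref{prop:bihilb}, so the resulting cycle lives on a completion of $\O_E$. In this case $\Phi_v$ is the expectation of Kajiwara, Pinzari and Watatani \cite{KPW1}, obtained by iterating $S_\xi S_\eta^*\mapsto\ee^{-\beta_1}{}_A(\xi|\eta)$.

A different expectation is used in \cite{RRS,GMR}. \emph{Assumption 1} asks that for all $\nu\in E^{\ox\ell}$ the limit
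\[
\qq_\ell\nu=\lim_{n\to\infty}\ee^{-\beta_n}\nu\,\ee^{\beta_{n-\ell}}
\]
exists, with error $O(n^{-\delta})$ for some $\delta>0$. It is shown in \cite[Sections 1.2 and 2.2]{GMR} that $\qq_1$ is then a bimodule map, positive for both inner products, that $\qq_\ell=\qq_1^{\ox\ell}$ and $\sum_i{}_A(\qq_1e_i|e_i)=1$, and that there is a gauge invariant expectation with $\Phi_\infty(S_\mu S_\nu^*)={}_A(\mu|\qq_\ell\nu)$ for $|\mu|=|\nu|=\ell$. \emph{Assumption 2} asks that each $\qq_\ell$ be the product of a projection and a commuting left multiplication by an element of $A$. It implies that $\qq_1$ has closed range.

\begin{prop}
\label{prop:recover}
Suppose that Assumption 1 holds and that $\qq_1$ has closed range. Then $E$ has a weak conjugate with $\Phi_v=\Phi_\infty$, whose module $\Xi$ is the completion of $\O_E$ for $\Phi_\infty$. Under Assumption 2 the resulting cycle is that of \cite[Theorem 1]{GMR}.
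\end{prop}

\begin{proof}
The range of $\qq_1^{1/2}$ is closed, hence complemented. Let $H\subseteq\overline E$ be its conjugate, and put $v=\sum_ie_i\ox\overline{\qq_1^{1/2}e_i}$. This is the image of the central vector $w$ under a bimodule map. We have $\xi^\flat=\overline{\qq_1^{1/2}\xi}$ and $(v|v)_A=\sum_i{}_A(\qq_1e_i|e_i)=1$. By \eqref{flat},
\[
\Phi_v(S_\mu S_\nu^*)=(S_\mu^*\Omega|S_\nu^*\Omega)_A={}_A(\mu|\qq_1^{\ox\ell}\nu),\qquad |\mu|=|\nu|=\ell,
\]
so $\Phi_v=\Phi_\infty$, and Lemma \ref{lem:cyclic} applies. The projection $Q_{n,k}$ of \cite[Section 2.2]{GMR} is the projection onto the span in that lemma, and the projections $P_{n,k}$ of \cite{GMR} are its successive differences in $k$. So they agree with ours.
\end{proof}

\subsection{Examples violating the two assumptions}

Consider a finite directed graph with $\pmb A(i,j)$ edges of range $i$ and source $j$. Its edge module is bi-Hilbertian when $\pmb A$ has no zero row or column. The index $\ee^{\beta_n}$ is the function $b_n=\pmb A^n\mathbf 1$ on the vertices, and for an edge $g$
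\begin{equation}
\label{ratio}
\ee^{-\beta_n}\delta_g\,\ee^{\beta_{n-1}}=\frac{b_{n-1}(s(g))}{b_n(r(g))}\,\delta_g.
\end{equation}
Theorem \ref{main1} applies to each of the following bimodules.

\begin{ex}[Failure of Assumption 1]
\label{ex:one}
For the matrix
\[
\pmb A=\begin{pmatrix}0&2&0\\1&0&0\\1&1&1\end{pmatrix},
\]
induction gives $b_{2m}=(2^m,2^m,5\cdot2^m-4)$ and $b_{2m+1}=(2^{m+1},2^m,7\cdot2^m-4)$. For the edge with range $3$ and source $2$, the ratio in \eqref{ratio} tends to $1/7$ along odd $n$ and to $1/10$ along even $n$.
\end{ex}

\begin{ex}[Failure of Assumption 2]
Let $\pmb A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and let $\tau$ be the golden ratio. The ratios \eqref{ratio} converge exponentially fast, to $\tau^{-1}$ and $\tau^{-2}$ on the two edges with range $1$, and to $1$ on the third edge. So $\qq_1$ is invertible, but it is not left multiplication by an element of $A$. Thus Assumption 2 does not hold for all primitive graphs, contrary to a statement in \cite[Section 2.2]{GMR}. Proposition \ref{prop:recover} does apply here.
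\end{ex}

\begin{ex}[Failure of closed range]
Tensor the edge module of $\pmb A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ with $C[0,1]$, and multiply the left inner product on the loop at vertex $2$ by $1+t$, where $t\in[0,1]$. Then $b_n(2)=(1+t)^n$ and $b_n(1)=1+\sum_{j=0}^{n-1}(1+t)^j\geq n+1$. On the connecting edge the ratio \eqref{ratio} is
\[
\sigma_n(t)=\frac{t}{1+t}+\frac{1-t}{(1+t)\,b_n(1)},
\]
and on the two loops it is $1-\sigma_n(t)$ and $(1+t)^{-1}$. The ratios for paths are products of these, so Assumption 1 holds with $\delta=1$. In the completion for $\Phi_\infty$, the closed span of the $S_\xi^*$, $\xi\in E$, is conjugate to the closure of $\qq_1^{1/2}E$. This has $C_0(0,1]$ as a direct summand, so it is not finitely generated. Hence the decomposition of \cite{GMR} can break down even when $\Phi_\infty$ exists.
\end{ex}

\section{Unbounded representatives over nuclear algebras}
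\label{sec:nuclear}

By Example \ref{ex:noconj} and Theorem \ref{thm:converse}, we cannot in general ask for bilinearity. We first reduce the construction of a depth-kore operator to an estimate on $Q$, and then construct a dilation satisfying that estimate.

\subsection{The depth-kore operator of a dilation}

\begin{lemma}
\label{lem:depth}
Let $\Xi$ be a dilation and $f$ a damping function. Let $\{x_1,x_2,\dots\}$ be a self-adjoint set of homogeneous elements generating $\O_E$, and suppose that
\begin{equation}
\label{decay}
\sup_{n\in\Z}f(|n|)\,\big\|[Q,x_i]\Psi_n\big\|<\infty\quad\mbox{for every }i.
\end{equation}
Then the direct sum of $\Xi$ with a suitable graded $\O_E$-module carries an $f$-damped depth-kore cycle whose operator has bounded commutators with all $x_i$.
\end{lemma}

\begin{proof}
Represent $\O_E$ unitally on a separable infinite-dimensional Hilbert space $\Hc$. Add to $\Xi$ the graded module $\ell^2(\Z)\ox\Hc\ox A$, on which $S_\nu$ acts as $\mathrm{shift}^{|\nu|}\ox S_\nu\ox1$. This does not affect \eqref{decay}. By Kasparov's stabilisation theorem each $(1-Q)\Xi^n$ is now isomorphic to $\ell^2(\N)\ox A$. So $1-Q$ is the strict limit of an increasing sequence of compact projections commuting with all $\Psi_n$.

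Put $r_{-1}=1$ and $r_0=1-Q$. From the complements in $1-Q$ of these compact projections we choose recursively a subsequence $r_1\geq r_2\geq\cdots$ such that
\begin{equation}
\label{tridiag}
\|r_{j+1}x_i(1-r_j)\|\leq2^{-j},\qquad i\leq j.
\end{equation}
This is possible because $(1-Q)x_iQ$ and $1-r_j-Q$ are compact, and hence so is $(1-Q)x_i(1-r_j)$. The projections $p_j=r_{j-1}-r_j$, $j\geq0$, sum strictly to $1$. We have $p_0=Q$, and $p_j$ is compact for $j\geq1$. Let $\ell=\sum_jjp_j$ and $\ell_N=\min(\ell,N)=\sum_{j=0}^{N-1}r_j$. For $x=x_i$ and $j\geq0$,
\[
r_jx(1-r_j)=p_{j+1}xp_j+r_{j+1}x(1-r_j)+p_{j+1}r_jx(1-r_{j-1}).
\]
The sum over $j$ of the first terms converges strictly, and by \eqref{tridiag} the other two are norm summable. The same holds for $x^*$. Since $[r_j,x]=r_jx(1-r_j)-(r_jx^*(1-r_j))^*$, the commutators $[\ell_N,x]$ converge strictly. A vector $\zeta$ lies in $\Dom(\ell)$ exactly when $\ell_N\zeta$ converges, and the limit is then $\ell\zeta$. Therefore $x$ has bounded commutator with $\ell$.

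Define $P_{n,k}=\Psi_np_{k-\max\{0,-n\}}$. These projections are compact, so their ranges are finitely generated and projective, and $\Xi^{n,0}=E^{\ox n}$. With $g(n)=f(|n|)+\max\{0,-n\}$ we have $|\D|=g(c)+\ell$ and
\[
\D=2Qf(|c|)-g(c)-\ell\quad\mbox{on}\quad\Dom(\D)=\Dom(g(c))\cap\Dom(\ell).
\]
A homogeneous element has bounded commutator with every Lipschitz function of $c$. It remains to consider
\[
[Qf(|c|),x]=Q[f(|c|),x]+[Q,x]f(|c|).
\]
If $x$ has degree $d$, the last term is a direct sum of adjointable maps $\Xi^n\to\Xi^{n+d}$, and these are uniformly bounded by \eqref{decay}.
\end{proof}

\subsection{A slowly moving vacuum}

In Section \ref{sec:bilinear} the Fock module was embedded by $\mu\mapsto S_\mu\Omega$ for a central vector $\Omega$. Here we use a vector which is only approximately central, and let it vary with $\log|\mu|$.

\begin{thm}
\label{thm:nuclear}
Suppose that there are unital completely positive maps $\Phi_m:\O_E\to A$ with $\Phi_m(a)\to a$ for all $a\in A$. This holds whenever $A$ is nuclear. Then for every countable subset $\Sigma\subseteq A\cup E$ there is a depth-kore cycle whose operator has bounded commutators with $S_\nu$ and $S_\nu^*$ for all $\nu\in\Sigma$.
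\end{thm}

\begin{proof}
If $A$ is nuclear, its identity map is a pointwise limit of compositions $A\to M_{k}(\C)\to A$ of unital completely positive maps. Extending the first factors to $\O_E$ by Arveson's extension theorem gives the $\Phi_m$.

By averaging we may assume that the $\Phi_m$ are gauge invariant. Enlarge $\Sigma$ so that it is dense in $A$ and in $E$. List the operators $T_\nu,T_\nu^*$, $\nu\in\Sigma$, as $y_1,y_2,\dots$, and let $x_i=\varpi(y_i)$, of degree $d_i\in\{0,\pm1\}$. We will construct a graded $\O_E$-module $\Xi$ and a degree-preserving adjointable isometry $V:\Fock\to\Xi$ with
\begin{equation}
\label{goal}
\big\|(x_iV-Vy_i)|_{E^{\ox n}}\big\|=O(1/n)\quad\mbox{for every }i.
\end{equation}
Then $x_iV-Vy_i$ is compact, so $(\Xi,V)$ is a dilation. By \eqref{Qcomm} it satisfies \eqref{decay} with $f(n)=n$, and the theorem follows from Lemma \ref{lem:depth}.

Let $\Xi_m$ be the completion of the algebraic tensor product $\O_E\odot A$ for the semi-inner product $(x\ox a|x'\ox a')_A=a^*\Phi_m(x^*x')a'$. By gauge invariance it is a graded $\O_E$-module. The vector $\Omega_m=1\ox1$ has degree zero, and for $a\in A$
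\[
\|a\Omega_m-\Omega_ma\|^2=\|\Phi_m(a^*a)-\Phi_m(a)^*a-a^*\Phi_m(a)+a^*a\|\to0.
\]
Define adjointable maps
\[
W_{m,n}:E^{\ox n}\to\Xi_m^n,\qquad W_{m,n}\mu=\sum_{|\rho|=n}S_{e_\rho}\Omega_m(e_\rho|\mu)_A.
\]
Fix $n$ and let $m\to\infty$. Since $S_\mu=\sum_\rho S_{e_\rho}(e_\rho|\mu)_A$, we have $\|W_{m,n}\mu-S_\mu\Omega_m\|\to0$. Moreover $(S_\mu\Omega_m|S_{\mu'}\Omega_m)_A=\Phi_m((\mu|\mu')_A)\to(\mu|\mu')_A$. Norm convergence of module maps on $E^{\ox n}$ can be tested on the finite frame, so $W_{m,n}^*W_{m,n}\to1$ in norm. Hence for large $m$
\[
V_{m,n}=W_{m,n}(W_{m,n}^*W_{m,n})^{-1/2}
\]
is an adjointable isometry, and $\|V_{m,n}\mu-S_\mu\Omega_m\|\to0$. For $|\mu|=n\geq1$ we have $x_iS_\mu=S_{y_i\mu}$, and therefore $x_iV_{m,n}-V_{m,n+d_i}y_i\to0$ in norm on $E^{\ox n}$. After passing to a subsequence, indexed by $m\geq0$, we may assume that $V_{m,n}$ is defined for $0\leq n\leq2^{m+2}$ and that
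\begin{equation}
\label{fast}
\big\|(x_iV_{m,n}-V_{m,n+d_i}y_i)|_{E^{\ox n}}\big\|\leq2^{-m},\qquad i\leq m,\quad 1\leq n\leq2^{m+1}.
\end{equation}

Let $\chi(t)=\cos(\pi t/2)$ for $|t|\leq1$ and $\chi(t)=0$ otherwise. For $m,n\geq0$ put $\chi_m(n)=\chi(\log_2(n+1)-m)$. Then $\chi_m(n)\neq0$ only if $2^{m-1}<n+1<2^{m+1}$, and
\begin{equation}
\label{partition}
\sum_m\chi_m(n)^2=1,\qquad
\sum_m|\chi_m(n+1)-\chi_m(n)|\leq\frac{3\pi}{2}\log_2\frac{n+2}{n+1}\leq\frac{7}{n+1},
\end{equation}
because the second sum has at most three non-zero terms. Set
\[
\Xi=\bigoplus_{m\geq0}\Xi_m,\qquad V|_{E^{\ox n}}=\sum_m\chi_m(n)V_{m,n}.
\]
By \eqref{partition}, $V$ is a degree-preserving adjointable isometry. On $E^{\ox n}$, $n\geq1$, we have
\[
x_iV-Vy_i=\sum_m\chi_m(n)\big(x_iV_{m,n}-V_{m,n+d_i}y_i\big)+\sum_m\big(\chi_m(n)-\chi_m(n+d_i)\big)V_{m,n+d_i}y_i.
\]
Let $n\geq2^{i+1}$. At most two values of $m$ contribute to the first sum, and they satisfy $n<2^{m+1}$, hence $m>i$ and $2^{-m}<2/n$. By \eqref{fast} this sum has norm at most $4/n$. By \eqref{partition} the second sum has norm at most $7\|y_i\|/n$. This proves \eqref{goal}.
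\end{proof}

\subsection{General semisplit extensions}

\begin{thm}
\label{thm:semisplit}
The extension \eqref{ext} is semisplit if and only if $E$ admits an $f$-damped depth-kore cycle for some damping function $f$.
\end{thm}

\begin{proof}
One direction is Lemma \ref{lem:represents}. Conversely, let $s$ be a completely positive contractive section of $\varpi$. Adding $\varphi(\cdot)(1-s(1))$ for a state $\varphi$, and then averaging over the gauge actions, we may assume that $s$ is unital and equivariant. Let $\Xi$ be the completion of $\O_E\odot\Fock$ for $(x\ox\mu|x'\ox\mu')_A=(\mu|s(x^*x')\mu')_A$, graded by total degree. The map $V\mu=1\ox\mu$ is an adjointable isometry with $V^*xV=s(x)$, see \cite[Chapter 5]{Lan}. For $x=\varpi(T)$ the operator
\[
(xV-VT)^*(xV-VT)=s(x^*x)-s(x)^*T-T^*s(x)+T^*T
\]
lies in $\ker\varpi$. So $xV-VT$ is compact, and $(\Xi,V)$ is a dilation.

Choose a self-adjoint generating set $\{x_1,x_2,\dots\}$ of homogeneous contractions. Since $[Q,x_i]$ is compact, the numbers
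\[
\epsilon_n=\frac1{n+1}+\sum_i2^{-i}\sup_{|m|\geq n}\|[Q,x_i]\Psi_m\|
\]
decrease to zero. Then $f(0)=0$ and $f(n)=\min\{f(n-1)+1,1/\epsilon_n\}$ define a damping function satisfying \eqref{decay}, and Lemma \ref{lem:depth} applies.
\end{proof}

\section{A Cuntz-Pimsner extension without a Kasparov class}
\label{sec:counter}

We now prove Theorem \ref{main3}. We construct an increasing sequence of exact algebras $B_n$, and a functor $\FF$ defined on completely positive contractions, such that a certain projection is non-trivial in every $\FF(B_n)$ but vanishes in $\FF(\overline{\bigcup_nB_n})$. The endomorphism will be the shift along this sequence.

\subsection{The group and the endomorphism}

Let $\Lambda$ be an infinite hyperbolic group with property (T), having a finite aspherical presentation with more relators than generators. Random groups at a density strictly between $1/3$ and $1/2$ provide examples, by theorems of Gromov, Ollivier and \.Zuk; see \cite{Oll,KK}. Then $H_2(\Lambda;\Z)$ is a non-zero free abelian group. By the universal coefficient theorem there is a central extension
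\[
1\to\langle z\rangle\to\Gamma\to\Lambda\to1,\qquad\langle z\rangle\cong\Z,
\]
whose class gives a non-zero map $H_2(\Lambda;\Z)\to\Z$. The exact sequence $H_2(\Lambda;\Z)\to\Z\to\Gamma_{\rm ab}\to\Lambda_{\rm ab}\to0$ shows that $\Gamma_{\rm ab}$ is finite. By Serre's theorem \cite[Theorem 1.7.11]{BHV}, a central extension of a property (T) group has property (T) if its abelianisation is finite. So $C^*(\Gamma)$ contains the \emph{Kazhdan projection}, whose image in any unitary representation is the projection onto the invariant vectors.

The action of $\Lambda$ on its Gromov boundary $\partial\Lambda$ is amenable. Since $\langle z\rangle$ is amenable, so is the action of $\Gamma$. Hence the full and reduced crossed products agree, and
\[
N:=C(\partial\Lambda)\rtimes\Gamma
\]
is nuclear and contains $C^*_r(\Gamma)$; see \cite[Sections 4.3, 5.1 and 5.3]{BO}. We write $u_g\in N$ for the canonical unitaries. The unitary $u_z$ is central. For $n\in\Z$ let
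\[
\Delta_n=\{\omega\in U(1):|\omega-1|>2^{1-n}\},
\]
and let $I_n$ be the closed ideal of $N$ generated by the $\varphi(u_z)$ with $\varphi\in C_0(\Delta_n)$. The algebras
\[
B_n=C^*_r(\Gamma)+I_n,\qquad B=\overline{\textstyle\bigcup_nB_n}
\]
are unital $C^*$-subalgebras of $N$, and $B_n\subseteq B_{n+1}$. Let $A_0=\bigoplus_{n\in\Z}B_n$ be the $c_0$-sum, with inclusions $j_n:B_n\to A_0$, and let $A$ be its unitisation. Define an injective unital endomorphism $\alpha$ of $A$ by
\begin{equation}
\label{alpha}
\alpha(j_n(b))=j_{n+1}(b),\qquad b\in B_n.
\end{equation}
The algebra $A$ is separable. It is exact, being a subalgebra of the unitisation of $c_0(\Z)\ox N$.

\begin{thm}
\label{thm:counter}
Let $E={}_\alpha A$, and let $M$ be the mapping cone of the inclusion $\iota:A\to\O_E$. Then \eqref{ext} is not semisplit, and the sequence
\begin{equation}
\label{notexact}
KK(M,A)\xrightarrow{\ 1-[E]\ }KK(M,A)\xrightarrow{\ \iota_*\ }KK(M,\O_E)
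\end{equation}
is not exact.
\end{thm}

The segment \eqref{notexact} of the Pimsner sequence does not involve the boundary map, so Theorem \ref{thm:counter} implies Theorem \ref{main3}.

\subsection{Proof of Theorem \ref{thm:counter}}

For $\omega\in U(1)$ let $\Hc_\omega$ be the Hilbert space of functions $\zeta:\Gamma\to\C$ with $\zeta(hz)=\overline\omega\zeta(h)$ and $|\zeta|\in\ell^2(\Lambda)$. It carries commuting unitary representations
\[
(\lambda_\omega(g)\zeta)(h)=\zeta(g^{-1}h),\qquad(\rho_\omega(g)\zeta)(h)=\zeta(hg),
\]
with $\lambda_\omega(z)=\omega$ and $\rho_\omega(z)=\overline\omega$. Let $C^\lambda_\omega$ and $C^\rho_\omega$ be the $C^*$-algebras they generate. For a separable $C^*$-algebra $X$ we define the separable $C^*$-algebra
\[
\FF(X):=\mbox{the image of }X\omax C^*(\Gamma)\mbox{ in }\prod_{\omega\neq1}X\omax C^\rho_\omega.
\]
Suprema of maximal tensor norms of this kind also appear in Pisier's study of the lifting property \cite{Pis}. A completely positive contraction $\theta:X\to Y$ induces a contraction on each maximal tensor product, and hence a contraction $\FF(\theta):\FF(X)\to\FF(Y)$. We put $\hh(X)=K_0(\FF(X))$.

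\begin{lemma}
\label{lem:functor}
The functor $\hh$ is half exact on semisplit extensions, commutes with countable $c_0$-sums, and extends to an additive functor on the category $KK$.
\end{lemma}

\begin{proof}
If $J\subseteq X$ is an ideal, then $J\omax C^\rho_\omega$ is an ideal in $X\omax C^\rho_\omega$, so $\FF(J)$ is an ideal in $\FF(X)$. In particular $\FF(\bigoplus_nX_n)$ is the closed span of the orthogonal ideals $\FF(X_n)$, which gives the claim on sums. Let $s$ be a completely positive contractive section of the quotient map $q:X\to X/J$. The bounded map $1-\FF(s)\FF(q)$ sends elementary tensors into $\FF(J)$, and hence sends all of $\FF(X)$ there. So $\ker\FF(q)=\FF(J)$, and $\FF$ preserves the exactness of semisplit extensions. Thus $\hh$ is half exact on them, and split exact.

For nuclear $Y$ we have $(X\ox Y)\omax C^\rho_\omega=(X\omax C^\rho_\omega)\omin Y$, and the supremum of these norms over $\omega$ is the minimal norm on $\FF(X)\odot Y$. So $\FF(X\ox Y)=\FF(X)\ox Y$. Taking $Y=C[0,1]$ and $Y=\K(\ell^2)$ shows that $\hh$ is homotopy invariant and stable. By Higson's theorem \cite{Hig}, a homotopy invariant, stable and split exact functor on separable $C^*$-algebras extends to $KK$.
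\end{proof}

For $C^*_r(\Gamma)\subseteq X\subseteq N$, let $p_X\in\FF(X)$ be the image of the Kazhdan projection under the representation $g\mapsto(u_g\ox\rho_\omega(g))_{\omega\neq1}$. These projections are compatible with inclusions.

\begin{lemma}
\label{lem:vanish}
We have $p_B=0$.
\end{lemma}

\begin{proof}
Fix $\omega\neq1$ and let $p\in B\omax C^\rho_\omega$ be the corresponding component of $p_B$. Invariance under $z$ gives $(u_z\ox1)p=\omega p$. Choose $n$ with $\omega\in\Delta_n$, and $\varphi\in C_0(\Delta_n)$ with $\varphi(\omega)=1$. Then $p=(\varphi(u_z)\ox1)p$ lies in the ideal $I_n\omax C^\rho_\omega$. As $I_n$ is also an ideal of $N$, the map
\[
B\omax C^\rho_\omega\to N\omax C^\rho_\omega=N\omin C^\rho_\omega
\]
is injective on $I_n\omax C^\rho_\omega$. It sends $p$ to the image of the Kazhdan projection in $C^*_r(\Gamma)\omin C^\rho_\omega$. That image is zero by Fell's absorption principle, because $\Gamma$ is infinite.
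\end{proof}

The next lemma is a twisted form of Skandalis' argument \cite{Ska}, combined with Lafforgue's theorem \cite{Laf} that hyperbolic groups satisfy the Baum-Connes conjecture with coefficients. Since the assembly map factors through the full crossed product, that theorem implies that $K_*(Y\rtimes_{\max}\Lambda)\to K_*(Y\rtimes_r\Lambda)$ is surjective for every separable $\Lambda$-algebra $Y$.

\begin{lemma}
\label{lem:survive}
For every $n$, the projection $p_{B_n}$ is non-zero, and so is its class in $\hh(B_n)$.
\end{lemma}

\begin{proof}
Choose $\omega\neq1$ outside $\Delta_n$, and a point $x_0\in\partial\Lambda$. Let $\varphi\in C(\partial\Lambda)$ act on $\Hc_\omega$ as multiplication by $h\mapsto\varphi(hx_0)$. Together with $\lambda_\omega$ this gives a representation of $N$. It sends $u_z$ to $\omega$, so it annihilates $I_n$ and maps $B_n$ onto $C^\lambda_\omega$. We obtain a $*$-homomorphism
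\[
\FF(B_n)\to B_n\omax C^\rho_\omega\to C^\lambda_\omega\omax C^\rho_\omega,
\]
and we let $p$ be the image of $p_{B_n}$. Let $\mathrm m:C^\lambda_\omega\omax C^\rho_\omega\to\mathcal B(\Hc_\omega)$ be the product map. The representation $g\mapsto\lambda_\omega(g)\rho_\omega(g)$ fixes the functions supported on $\langle z\rangle$. Hence $\mathrm m(p)\neq0$, which proves the first claim.

Let $J$ be the kernel of $C^\lambda_\omega\omax C^\rho_\omega\to C^\lambda_\omega\omin C^\rho_\omega$. Since $C^\lambda_\omega$ is a quotient of $C^*_r(\Gamma)$, Fell's principle gives $p\in J$. We claim that $\mathrm m(J)\subseteq\K(\Hc_\omega)$. To see this, let $C(\Lambda\cup\partial\Lambda)$ act on $\Hc_\omega$ by multiplication, through restriction to $\Lambda$. This action is covariant for $\lambda_\omega$, and $c_0(\Lambda)$ acts compactly. It commutes with $\rho_\omega$ modulo compact operators, because right translations extend to the identity on $\partial\Lambda$ \cite[Section 5.3]{BO}. We get a $*$-homomorphism from $N$ to the Calkin algebra whose range is nuclear, contains the image of $C^\lambda_\omega$, and commutes with the image of $C^\rho_\omega$. So $\mathrm m$ is continuous for the minimal norm modulo compact operators, as claimed. Thus $\mathrm m(p)$ is a non-zero compact projection, and $[p]\neq0$ in $K_0(J)$.

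It remains to see that $K_0(J)\to K_0(C^\lambda_\omega\omax C^\rho_\omega)$ is injective. Let $\Lambda$ act on $Y=\K(\Hc_\omega)\ox C^\rho_\omega$ by $\Ad\rho_\omega\ox\mathrm{id}$. The representation $\rho_\omega\ox\lambda_\omega\ox1$ is trivial on $z$. With the map $k\ox y\mapsto k\ox1\ox y$ it defines the first arrow in
\[
Y\rtimes_{\max}\Lambda\to\K(\Hc_\omega)\ox(C^\lambda_\omega\omax C^\rho_\omega)\to\K(\Hc_\omega)\ox(C^\lambda_\omega\omin C^\rho_\omega).
\]
The composite is surjective. As a representation on $\Hc_\omega\ox\Hc_\omega\ox\Hc_\omega$ it is faithful on $Y$, and it is regular, because the middle factor carries a covariant representation of $c_0(\Lambda)$ commuting with $Y$. So the composite is the quotient map onto $Y\rtimes_r\Lambda$. By Lafforgue's theorem the second arrow is surjective on $K_1$, and the six-term exact sequence gives the required injectivity.
\end{proof}

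\begin{proof}[Proof of Theorem \ref{thm:counter}]
The vector $1\in E$ is a frame, so the corresponding generator $S\in\O_E$ is a unitary, with $S^*aS=\alpha(a)$. By \eqref{alpha} the maps $B_n\to\O_E$, $b\mapsto S^nj_n(b)S^{*n}$, $n\geq0$, are compatible with the inclusions. Hence $\iota j_0:B_0\to\O_E$ extends to $B$. Put $e=\FF(j_0)(p_{B_0})\in\FF(A)$. By Lemma \ref{lem:vanish},
\begin{equation}
\label{dies}
\FF(\iota)(e)=0.
\end{equation}
On the other hand, $\FF(\alpha^n)(e)=\FF(j_n)(p_{B_n})$ is a non-zero projection for every $n\geq0$, by Lemma \ref{lem:survive} and because $j_n$ embeds $B_n$ as an ideal.

Suppose that $s:\O_E\to\T_E$ is a completely positive contractive section. Compressing to $E^{\ox n}\cong{}_{\alpha^n}A$ gives completely positive contractions $\theta_n:\O_E\to\End^*_A(E^{\ox n})=A$. For $a\in A$ the operator $s(a)-T_a$ is compact, so $\|\theta_n(a)-\alpha^n(a)\|\to0$. Therefore $\FF(\theta_n)\FF(\iota)-\FF(\alpha^n)$ tends to zero on elementary tensors, and by uniform boundedness on all of $\FF(A)$. By \eqref{dies} its value at $e$ has norm $1$ for every $n$. This contradiction shows that \eqref{ext} is not semisplit.

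Next we show that $[e]\notin(1-\alpha_*)\hh(A)$. By Lemma \ref{lem:functor},
\[
\hh(A)=\hh(\C)\oplus\bigoplus_{n\in\Z}\hh(B_n).
\]
The map $\alpha_*$ is the identity on $\hh(\C)$, and sends $\hh(B_n)$ to $\hh(B_{n+1})$ by the map induced by inclusion. Let $\gamma:\hh(A)\to\varinjlim\hh(B_n)$ be zero on $\hh(\C)$ and the canonical map on the other summands. Then $\gamma(1-\alpha_*)=0$, while $\gamma[e]\neq0$ by Lemma \ref{lem:survive}.

Finally, let $\pi:M\to A$ be the canonical map. The mapping cylinder of $\iota$ is homotopy equivalent to $A$, and is a semisplit extension of $\O_E$ by $M$. So $\hh(M)\to\hh(A)\to\hh(\O_E)$ is exact, and \eqref{dies} shows that $[e]\in\pi_*\hh(M)$. The composite $\iota\pi$ is null-homotopic, so $[\pi]\in KK(M,A)$ lies in the kernel of $\iota_*$. If \eqref{notexact} were exact, we would have $[\pi]=x\ox_A(1-[\alpha])$ for some $x\in KK(M,A)$, since $[E]=[\alpha]$. As $\hh$ extends to $KK$, this would give $\pi_*\hh(M)\subseteq(1-\alpha_*)\hh(A)$, contradicting the previous paragraph.
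\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AR} F. Arici, A. Rennie, \emph{The Cuntz-Pimsner extension and mapping cone exact sequences}, arXiv:1605.08593.

\bibitem{Arv} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977).

\bibitem{BJ} S. Baaj, P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I Math. 296 (1983).

\bibitem{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, second edition, Cambridge University Press, 1998.

\bibitem{BO} N. P. Brown, N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, American Mathematical Society, 2008.

\bibitem{GMR} M. Goffeng, B. Mesland, A. Rennie, \emph{Shift-tail equivalence and an unbounded representative of the Cuntz-Pimsner extension}, Ergodic Theory Dynam. Systems 38 (2018), arXiv:1512.03455.

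\bibitem{GRU} M. Goffeng, A. Rennie, A. Usachev, \emph{Constructing KMS states from infinite-dimensional spectral triples}, arXiv:1811.06923.

\bibitem{Hig} N. Higson, \emph{A characterization of $KK$-theory}, Pacific J. Math. 126 (1987).

\bibitem{ISW} A. Ioana, P. Spaas, M. Wiersma, \emph{Cohomological obstructions to lifting properties for full $C^*$-algebras of property (T) groups}, Geom. Funct. Anal. 30 (2020), arXiv:2006.01874.

\bibitem{KPW1} T. Kajiwara, C. Pinzari, Y. Watatani, \emph{Ideal structure and simplicity of the $C^*$-algebras generated by Hilbert bimodules}, J. Funct. Anal. 159 (1998).

\bibitem{KPW2} T. Kajiwara, C. Pinzari, Y. Watatani, \emph{Jones index theory for Hilbert $C^*$-bimodules and its equivalence with conjugation theory}, J. Funct. Anal. 215 (2004).

\bibitem{Kat} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. 217 (2004).

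\bibitem{KK} M. Kotowski, M. Kotowski, \emph{Random groups and property (T): \.Zuk's theorem revisited}, J. London Math. Soc. 88 (2013).

\bibitem{Laf} V. Lafforgue, \emph{La conjecture de Baum-Connes \`a coefficients pour les groupes hyperboliques}, J. Noncommut. Geom. 6 (2012).

\bibitem{Lan} E. C. Lance, \emph{Hilbert $C^*$-modules}, Cambridge University Press, 1995.

\bibitem{Oll} Y. Ollivier, \emph{A January 2005 invitation to random groups}, Ensaios Matem\'aticos 10, 2005.

\bibitem{Pim} M. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\Z$}, in Free probability theory, Fields Inst. Commun. 12, 1997.

\bibitem{Pis} G. Pisier, \emph{On the lifting property for $C^*$-algebras}, J. Noncommut. Geom. 16 (2022).

\bibitem{RRS} A. Rennie, D. Robertson, A. Sims, \emph{The extension class and KMS states for Cuntz-Pimsner algebras of some bi-Hilbertian bimodules}, J. Topol. Anal. 9 (2017), arXiv:1501.05363.

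\bibitem{SZ} A. Skalski, J. Zacharias, \emph{On approximation properties of Pimsner algebras and crossed products by Hilbert bimodules}, Rocky Mountain J. Math. 40 (2010), arXiv:math/0607628.

\bibitem{Ska} G. Skandalis, \emph{Une notion de nucl\'earit\'e en $K$-th\'eorie (d'apr\`es J. Cuntz)}, $K$-Theory 1 (1988).

\end{thebibliography}

\end{document}
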